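\documentclass[10pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Beta}{\mathtt{Beta}}
\newcommand{\Gam}{\mathtt{Gamma}}
\newcommand{\Dir}{\mathtt{Dir}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the CLT for the hierarchical Dirichlet process]{A short proof of the central limit theorems for the homozygosity of the hierarchical Dirichlet process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng and Paguyo proved that the power sums of the weights of the hierarchical Dirichlet process are asymptotically normal when the two concentration parameters grow at the same rate. We give a short proof. Replacing the level two concentration parameter by a gamma variable turns the unnormalized power sums into sums over a single Poisson process. These sums increase with the parameter, so a sandwich argument removes the randomization. The same proof covers the finite dimensional model and the model with several groups, and it gives joint convergence over all orders.
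\end{abstract}

\maketitle

\section{Introduction}

Let $\bm{x}=(x_1,x_2,\ldots)$ list the frequencies of the types in a population. For an integer $m\geq 2$, the {\em power sum}
\[
\varphi_m(\bm{x})=\sum_{i} x_i^m
\]
is the chance that $m$ independent draws share one type. Following the usage in population genetics, we call it the {\em homozygosity} of order $m$. We are concerned with its fluctuations when $\bm{x}$ is drawn from a hierarchical prior.

Fix $\alpha,\beta>0$. The {\em level one} weights $\bm{V}=(V_1,V_2,\ldots)$ follow the GEM distribution with parameter $\alpha$, that is,
\[
V_i=U_i\prod_{k<i}(1-U_k), \qquad \text{$U_1,U_2,\ldots$ independent $\Beta(1,\alpha)$}.
\]
The {\em level two} weights $\bm{Z}=(Z_1,Z_2,\ldots)$ are
\[
Z_i=U_i'\prod_{k<i}(1-U_k'), \qquad U_i'\sim\Beta\Big(\beta V_i,\ \beta\sum_{k>i}V_k\Big),
\]
where the $U_i'$ are independent given $\bm{V}$. They are the masses of the {\em hierarchical Dirichlet process} (HDP) of Teh, Jordan, Beal, and Blei \cite{TJBB06}. The HDP with $L$ groups has $L$ weight vectors $(Z_{k,1},Z_{k,2},\ldots)$, $1\leq k\leq L$, which are conditionally independent copies of $\bm{Z}$ given $\bm{V}$. In the {\em finite dimensional} HDP (FDHDP), level one is $\bm{W}_n=(W_{n1},\ldots,W_{nn})\sim\Dir(\frac{\alpha}{n},\ldots,\frac{\alpha}{n})$, and level two is a vector $\bm{Z}_n$ with conditional law $\Dir(\beta W_{n1},\ldots,\beta W_{nn})$.

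Write $M_{m,L}$ for the set of vectors $\bm{m}=(m_1,\ldots,m_L)$ of nonnegative integers whose sum $|\bm{m}|$ equals $m$. The homozygosities of the three models, as defined in \cite{FP24}, are
\begin{gather*}
H_m(\alpha,\beta)=\varphi_m(\bm{Z}), \qquad H_{m,n}(\alpha,\beta)=\varphi_m(\bm{Z}_n), \\
H_m^L(\alpha,\beta)=\frac{1}{L^m}\sum_{\bm{m}\in M_{m,L}}H_{\bm{m}}, \qquad\text{where}\quad H_{\bm{m}}=\sum_{i=1}^\infty\prod_{k=1}^L Z_{k,i}^{m_k}.
\end{gather*}

Asymptotic normality of $\varphi_m(\bm{V})$ as $\alpha\to\infty$ is due to Griffiths \cite{Gri79} for $m=2$ and to Joyce, Krone, and Kurtz \cite{JKK02} in general. Feng and Paguyo \cite{FP24} obtained central limit theorems for all three hierarchical models. They split the fluctuation into a level one term, a level two term, and a normalization term. For the HDP, the first is treated by the theorem of \cite{JKK02}. The second requires a conditional central limit theorem, supported by a truncation, a strong law, and a bound on the largest weight. The terms must then be shown to converge jointly. Their later work on the hierarchical Pitman-Yor process \cite{FP26} uses a decomposition of the same kind.

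The purpose of this paper is to prove the three theorems without separating the levels. Both levels are placed in one Poisson process, and the only analytic estimate needed for it is Taylor's bound for $e^{\ii x}$. No result of \cite{FP24} is used, and neither is any limit theorem for the Poisson-Dirichlet distribution.

The proof combines known ideas. At one level, passing to the jumps of a gamma process and then linearizing is classical; see \cite[Chapter 7]{Fen10}. Catalano and Del Sole \cite{CD25} showed that a gamma prior of shape $\alpha$ on the level two concentration parameter makes the HDP a normalized completely random vector, and used this for posterior sampling. Such a prior also appears in \cite{WDX12}. The principle that monotonicity allows conditioning in a weak limit is due to Nerman \cite{Ner98}. Janson \cite{Jan07} applied it to allocations, random graphs, and uniform spacings, and our argument follows the pattern of his treatment of spacings. Our contribution is to notice that this principle removes the gamma prior, provided that it is applied before the weights are normalized. The case of the principle that we need is proved in full in Lemma \ref{sandwich}.

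\subsection{Main Results}

The unsigned Stirling numbers of the first kind are determined by $(x)_{(m)}=x(x+1)\cdots(x+m-1)=\sum_j {m \brack j}x^j$. For $m\geq 1$ and $r>0$, put
\[
p_m(r)=\sum_{j=1}^m {m \brack j}\frac{\Gamma(j)}{r^{j-1}}, \qquad q_m(r)=\sum_{j=1}^m {m \brack j}\frac{\Gamma(j+1)}{r^{j}}.
\]
All three theorems concern the regime
\begin{equation}\label{regime}
\alpha\to\infty, \qquad \beta\to\infty, \qquad \alpha/\beta\to c\in(0,\infty).
\end{equation}
We begin with the single group HDP.

\begin{theorem}[Theorem 1.1, \cite{FP24}]\label{thmHDP}
Let $m\geq 2$. Under \eqref{regime},
\[
\sqrt{\beta}\;\frac{\beta^{m-1}H_m(\alpha,\beta)-p_m(\alpha/\beta)}{p_m(c)}\xrightarrow{D}N(0,\sigma_c^2),
\]
where
\begin{align*}
\sigma_c^2&=\frac{p_{2m}(c)-c\,q_m(c)^2}{p_m(c)^2}-m^2\\
&=\frac{\sum_{j=1}^{2m}{2m \brack j}\frac{\Gamma(j)}{c^{j-1}}-\sum_{i,j=1}^m{m \brack i}{m \brack j}\frac{\Gamma(i+1)\Gamma(j+1)}{c^{i+j-1}}}{\left(\sum_{j=1}^m{m \brack j}\frac{\Gamma(j)}{c^{j-1}}\right)^2}-m^2.
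\end{align*}
\end{theorem}

For the FDHDP the constants depend on a second parameter:
\[
p_m(r,\delta)=\sum_{j=1}^m {m \brack j}\frac{(\delta+1)_{(j-1)}}{r^{j-1}}, \qquad q_m(r,\delta)=\sum_{j=1}^m {m \brack j}\frac{j\,(\delta+1)_{(j-1)}}{r^{j}}.
\]

\begin{theorem}[Theorem 1.2, \cite{FP24}]\label{thmFDHDP}
Let $m\geq 2$. If \eqref{regime} holds and $\alpha/n\to d\in(0,\infty)$, then
\[
\frac{\sqrt{\beta}}{p_m(c,d)}\Bigg(\beta^{m-1}H_{m,n}(\alpha,\beta)-\sum_{j=1}^m{m \brack j}\frac{\beta^{j-1}\left(\frac{\alpha}{n}+1\right)_{(j-1)}}{(\alpha+1)_{(j-1)}}\Bigg)\xrightarrow{D}N(0,v(c,d)^2),
\]
where
\[
v(c,d)^2=\frac{p_{2m}(c,d)-c\,q_m(c,d)^2-\frac{d}{c}\,p_m(c,d)^2}{p_m(c,d)^2}-m^2.
\]
\end{theorem}

For $L$ groups and a nonzero vector $\bm{m}$ of nonnegative integers, let $a_j(\bm{m})$ be the coefficient of $x^j$ in $\prod_{k=1}^L(x)_{(m_k)}$, and put
\[
p_{\bm{m}}(r)=\sum_{j=1}^{|\bm{m}|}a_j(\bm{m})\frac{\Gamma(j)}{r^{j-1}}, \qquad q_{\bm{m}}(r)=\sum_{j=1}^{|\bm{m}|}a_j(\bm{m})\frac{\Gamma(j+1)}{r^{j}}.
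\]

\begin{theorem}\label{thmGroups}
Fix $L\geq 1$. Under \eqref{regime}, any finitely many of the variables
\[
\sqrt{\beta}\left(\beta^{|\bm{m}|-1}H_{\bm{m}}-p_{\bm{m}}(\alpha/\beta)\right), \qquad \bm{m}\neq\bm{0},
\]
converge jointly in distribution to a centered Gaussian vector with covariances
\[
\kappa(\bm{m},\bm{n})=p_{\bm{m}+\bm{n}}(c)-c\,q_{\bm{m}}(c)q_{\bm{n}}(c)-(\bm{m}\cdot\bm{n})\,p_{\bm{m}}(c)p_{\bm{n}}(c).
\]
In particular, for $m\geq 2$ and with all sums taken over $M_{m,L}$,
\[
\sqrt{\beta}\;\frac{L^m\beta^{m-1}H_m^L(\alpha,\beta)-\sum_{\bm{m}}p_{\bm{m}}(\alpha/\beta)}{\sum_{\bm{m}}p_{\bm{m}}(c)}\xrightarrow{D}N(0,\sigma_{c,L}^2), \qquad \sigma_{c,L}^2=\frac{\sum_{\bm{m},\bm{n}}\kappa(\bm{m},\bm{n})}{\left(\sum_{\bm{m}}p_{\bm{m}}(c)\right)^2}.
\]
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}[label=(\alph*)]
\item The last assertion is Theorem 1.4 of \cite{FP24}. The constants used there are $A_j=\sum_{\bm{m}}a_j(\bm{m})$, $\tilde{A}_j=\sum_{\bm{m},\bm{n}}a_j(\bm{m}+\bm{n})$, and $C_{\bm{m}}=p_{\bm{m}}(c)/\sum_{\bm{n}}p_{\bm{n}}(c)$. Summing the three terms of $\kappa$ separately gives the variance in its original form,
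\[
\sigma_{c,L}^2=\frac{\sum_{j}\tilde{A}_j\frac{\Gamma(j)}{c^{j-1}}-\sum_{i,j}A_iA_j\frac{\Gamma(i+1)\Gamma(j+1)}{c^{i+j-1}}}{\left(\sum_jA_j\frac{\Gamma(j)}{c^{j-1}}\right)^2}-\sum_{k=1}^L\Big(\sum_{\bm{m}}C_{\bm{m}}m_k\Big)^2.
\]
\item The first assertion implies that $H_2^L,H_3^L,\ldots$ are jointly asymptotically normal. This extension was proposed in Section 6.2 of \cite{FP24}.
\item The three weak laws of large numbers in \cite{FP24} follow from the theorems above and play no part in our proofs.
\end{enumerate}

\subsection{Outline}

Section \ref{secPrelim} lists the standard facts that we use and proves the sandwich lemma. Theorem \ref{thmHDP} is proved in Section \ref{secHDP}. Sections \ref{secFDHDP} and \ref{secGroups} apply the same argument to the FDHDP and to $L$ groups. Section \ref{secFinal} comments on the variance and on the method.

\section{Preliminaries}\label{secPrelim}

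\subsection{Notation}

Limits are taken along an arbitrary sequence of parameters satisfying \eqref{regime}, and a subscript $\beta$ indicates dependence on all of the parameters. From now on $r=\alpha/\beta$, so that $r\to c$. The law $\Gam(s,t)$ has shape $s$ and rate $t$; the $k$th moment of $\Gam(s,1)$ is $(s)_{(k)}$. A {\em gamma process} is a nondecreasing L\'evy process $\gamma$ with $\gamma(s)\sim\Gam(s,1)$. Inequalities between vectors, strict or not, are required in every coordinate. We write $O_P(1/\beta)$ for a term that is tight after multiplication by $\beta$.

\subsection{Auxiliary Results}

The following textbook facts can be found in \cite[Chapters 3, 5, and 9]{Kin93} and \cite[Chapters 1 and 2]{Fen10}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} {\em Beta-gamma algebra.} Let $G_i\sim\Gam(s_i,1)$ be independent, with $s_i>0$ and $s=\sum_is_i<\infty$. Then $G=\sum_iG_i\sim\Gam(s,1)$. For an infinite family, the ratios $G_i/\sum_{k\geq i}G_k$ are independent with laws $\Beta(s_i,\sum_{k>i}s_k)$. For a family of size $n$, the vector $(G_i/G)_i$ has law $\Dir(s_1,\ldots,s_n)$ and is independent of $G$.
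\item\label{F2} {\em Poisson representation of the GEM weights.} If $B\sim\Gam(\alpha,r)$ is independent of $\bm{V}$, then $\{BV_i\}_{i\geq1}$ is a Poisson process on $(0,\infty)$ with mean measure $\alpha u^{-1}e^{-ru}\,du$.
\item\label{F3} {\em Marking and Campbell's formula.} Let $\Pi$ be a Poisson process with mean measure $\mu$. If each point $x$ independently receives a mark with law $Q(x,dy)$, then the marked points form a Poisson process with mean measure $\mu(dx)Q(x,dy)$. If $F$ is real and $\mu$-integrable, then
\[
\E\exp\Big(\ii\sum_{x\in\Pi}F(x)\Big)=\exp\int(e^{\ii F}-1)\,d\mu.
\]
\end{enumerate}

The next lemma is a special case of Nerman's theorem \cite{Ner98}; see also \cite[Theorem 2.3]{Jan07}.

\begin{lemma}\label{sandwich}
Let $T_\beta$ be real random variables and let $X_\beta,X_\beta'$ be random vectors in $\R^k$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
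\item $X_\beta$ is independent of $T_\beta$;
\item $X_\beta'\geq X_\beta$ when $T_\beta\geq0$, and $X_\beta'\leq X_\beta$ when $T_\beta\leq 0$;
\item $(T_\beta,X_\beta')\xrightarrow{D}(T,X')$, a centered Gaussian vector with $\Var(T)>0$.
\end{enumerate}
Then $X_\beta\xrightarrow{D}Y$, where $Y$ is centered Gaussian with
\[
\cov(Y_i,Y_j)=\cov(X_i',X_j')-\frac{\cov(X_i',T)\,\cov(X_j',T)}{\Var(T)}.
\]
\end{lemma}

\begin{proof}
Put $a_i=\cov(X_i',T)/\Var(T)$, $\bar{a}=(|a_1|,\ldots,|a_k|)$, and $Y=X'-Ta$. This vector has the stated covariances. It is uncorrelated with $T$, hence independent of $T$. For $x\in\R^k$ and $\epsilon>0$, conditions (i) and (ii) give
\[
P(X_\beta'<x\mid 0<T_\beta<\epsilon)\leq P(X_\beta\leq x)\leq P(X_\beta'\leq x\mid-\epsilon\leq T_\beta\leq0).
\]
By (iii), the probabilities of the two conditioning events tend to $P(0<T<\epsilon)>0$. The portmanteau theorem, applied to an open set on the left and a closed set on the right, yields
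\begin{align*}
\liminf P(X_\beta\leq x)&\geq P(Y+Ta<x\mid 0<T<\epsilon)\geq P(Y<x-\epsilon\bar{a}),\\
\limsup P(X_\beta\leq x)&\leq P(Y+Ta\leq x\mid-\epsilon\leq T\leq0)\leq P(Y\leq x+\epsilon\bar{a}).
\end{align*}
As $\epsilon\downarrow0$, these bounds tend to $P(Y<x)$ and $P(Y\leq x)$, which agree at every continuity point of the distribution function of $Y$.
\end{proof}

\section{Central Limit Theorem for the Single Group HDP}\label{secHDP}

The proof of Theorem \ref{thmHDP} has three steps. We write the homozygosity in terms of two sums that increase with $\beta$. We prove a central limit theorem for these sums when $\beta$ is replaced by a gamma variable with mean $\beta$. We then return to the fixed parameter by Lemma \ref{sandwich} and linearize.

\subsection{Gamma Representation and Randomization}

Take $\bm{V}$, gamma processes $\gamma_1,\gamma_2,\ldots$, and $B\sim\Gam(\alpha,r)$, all independent. For $k\geq1$ and $b>0$, set
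\[
S_k(b)=\sum_{i}\gamma_i(bV_i)^k.
\]
This is nondecreasing in $b$. It is finite because $S_k(b)\leq S_1(b)^k$ and $S_1(b)\sim\Gam(b,1)$. By \ref{F1}, applied conditionally on $\bm{V}$, we may take $Z_i=\gamma_i(\beta V_i)/S_1(\beta)$. Thus
\begin{equation}\label{ratio}
H_m(\alpha,\beta)=\frac{S_m(\beta)}{S_1(\beta)^m}.
\end{equation}

Now let $u_i=BV_i$ and $g_i=\gamma_i(u_i)$, so that $B=\sum_iu_i$ and $S_k(B)=\sum_ig_i^k$. By \ref{F2} and \ref{F3}, the pairs $(u_i,g_i)$ form a Poisson process on $(0,\infty)^2$ with mean measure $\beta\mu_r$, where
\[
\mu_r(du,dg)=r\,u^{-1}e^{-ru}\,du\;\frac{g^{u-1}e^{-g}}{\Gamma(u)}\,dg.
\]
Write $\langle F\rangle_r=\int F\,d\mu_r$. Integrating out $g$ replaces $g^k$ by $(u)_{(k)}$, and $\langle u^j\rangle_r=\Gamma(j)/r^{j-1}$ for $j\geq1$. So if $F(u,g)$ is a polynomial without constant term, then $\langle F\rangle_r$ is finite and continuous in $r$. In particular, for $k\geq 1$,
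\begin{equation}\label{moments}
\langle g^k\rangle_r=p_k(r), \qquad \langle ug^k\rangle_r=q_k(r), \qquad \langle(g-u)g^k\rangle_r=k\,p_k(r),
\end{equation}
the last because $(u)_{(k+1)}-u\,(u)_{(k)}=k\,(u)_{(k)}$. Also $\langle u\rangle_r=p_1(r)=1$ and $\langle u^2\rangle_r=q_1(r)=1/r$.

\subsection{CLT for the Randomized Model}

For a real polynomial $F$ without constant term, define
\[
N_\beta(F)=\frac{1}{\sqrt{\beta}}\Big(\sum_iF(u_i,g_i)-\beta\langle F\rangle_r\Big).
\]

\begin{lemma}\label{poissonCLT}
Any finitely many of the variables $N_\beta(F)$ converge jointly to a centered Gaussian vector. The covariance of the limits of $N_\beta(F)$ and $N_\beta(G)$ is $\langle FG\rangle_c$.
\end{lemma}

\begin{proof}
Both $|F|$ and $|F|^3$ are dominated on $(0,\infty)^2$ by polynomials without constant term, so their integrals stay bounded as $r\to c$. Campbell's formula and the bound $|e^{\ii x}-1-\ii x+x^2/2|\leq|x|^3/6$ give
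\[
\E\,e^{\ii N_\beta(F)}=\exp\Big(\beta\Big\langle e^{\ii F/\sqrt{\beta}}-1-\frac{\ii F}{\sqrt{\beta}}\Big\rangle_r\Big)=\exp\Big(-\frac12\langle F^2\rangle_r+O(\beta^{-1/2})\Big)\to e^{-\frac12\langle F^2\rangle_c}.
\]
Since $N_\beta$ is linear in $F$, the joint characteristic functions converge.
\end{proof}

\subsection{Proof of the CLT for the HDP}

\begin{proof}[Proof of Theorem \ref{thmHDP}]
Abbreviate $p_k=p_k(c)$ and $q_k=q_k(c)$. For $k\in\{1,m\}$, let
\begin{equation}\label{TXX}
T_\beta=\frac{B-\beta}{\sqrt{\beta}}, \qquad X_{\beta,k}=\frac{S_k(\beta)-\beta p_k(r)}{\sqrt{\beta}}, \qquad X_{\beta,k}'=\frac{S_k(B)-\beta p_k(r)}{\sqrt{\beta}}.
\end{equation}
We check the conditions of Lemma \ref{sandwich}. Condition (i) holds because $X_\beta$ is a function of $\bm{V}$ and the $\gamma_i$ alone. Condition (ii) holds because $S_k$ is nondecreasing. Condition (iii) is Lemma \ref{poissonCLT}, since $T_\beta=N_\beta(u)$ and $X_{\beta,k}'=N_\beta(g^k)$, and here $\Var(T)=1/c$. Hence $(X_{\beta,1},X_{\beta,m})\xrightarrow{D}(Y_1,Y_m)$, a centered Gaussian vector with $\cov(Y_k,Y_l)=p_{k+l}-c\,q_kq_l$ by \eqref{moments}. As $c\,q_1=1$ and $p_{k+1}-q_k=kp_k$, this means that
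\begin{equation}\label{covY}
\Var(Y_1)=1, \qquad \cov(Y_1,Y_m)=mp_m, \qquad \Var(Y_m)=p_{2m}-c\,q_m^2.
\end{equation}
By \eqref{ratio} and the tightness of $X_\beta$,
\begin{equation}\label{linearize}
\beta^{m-1}H_m(\alpha,\beta)=\frac{p_m(r)+X_{\beta,m}/\sqrt{\beta}}{(1+X_{\beta,1}/\sqrt{\beta})^m}=p_m(r)+\frac{X_{\beta,m}-mp_m(r)X_{\beta,1}}{\sqrt{\beta}}+O_P\Big(\frac1\beta\Big).
\end{equation}
The variable in the theorem therefore converges in distribution to $Y_m/p_m-mY_1$. By \eqref{covY}, this centered normal variable has variance
\[
\frac{p_{2m}-c\,q_m^2}{p_m^2}-2m^2+m^2=\sigma_c^2. \qedhere
\]
\end{proof}

\section{Central Limit Theorem for the FDHDP}\label{secFDHDP}

In the finite dimensional model, randomization produces $n$ independent pairs in place of a Poisson process, and Lyapunov's theorem takes the place of Lemma \ref{poissonCLT}.

\begin{proof}[Proof of Theorem \ref{thmFDHDP}]
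Put $\delta=\alpha/n$. Define $S_k(b)$, $u_i$, and $g_i$ as in Section \ref{secHDP}, with $\bm{W}_n$ in place of $\bm{V}$. By \ref{F1}, we may take $H_{m,n}(\alpha,\beta)=S_m(\beta)/S_1(\beta)^m$, and the pairs $(u_i,g_i)$, $1\leq i\leq n$, are independent and identically distributed, with $u_i\sim\Gam(\delta,r)$ and $g_i\sim\Gam(u_i,1)$ given $u_i$. Set $\langle F\rangle_{r,\delta}=(n/\beta)\,\E F(u_1,g_1)$. Since $n/\beta=r/\delta$, for $j,k\geq1$ we have
\[
\langle u^j\rangle_{r,\delta}=\frac{(\delta+1)_{(j-1)}}{r^{j-1}}, \qquad \langle g^k\rangle_{r,\delta}=p_k(r,\delta), \qquad \langle(g-u)g^k\rangle_{r,\delta}=k\,p_k(r,\delta).
\]

Define $N_\beta(F)$ using this bracket. All moments of $(u_1,g_1)$ are continuous in $(r,\delta)$. So $N_\beta(F)$ is a sum of $n$ independent centered terms whose third absolute moments add up to $O(n\beta^{-3/2})\to0$. By Lyapunov's theorem and linearity in $F$, the $N_\beta(F)$ have a joint centered Gaussian limit with covariances
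\[
K(F,G)=\langle FG\rangle_{c,d}-\frac{d}{c}\langle F\rangle_{c,d}\langle G\rangle_{c,d}.
\]
Abbreviate $p_k=p_k(c,d)$ and $q_k=q_k(c,d)$. From
\[
K(u,u^j)=\frac{(d+1)_{(j)}-d\,(d+1)_{(j-1)}}{c^j}=\frac{j\,(d+1)_{(j-1)}}{c^j}
\]
we obtain $K(u,u)=1/c=q_1$ and $K(u,g^k)=q_k$.

Lemma \ref{sandwich} applies, for the same reasons as before, to the variables \eqref{TXX} with $p_k(r,\delta)$ in place of $p_k(r)$. The limit satisfies $\cov(Y_k,Y_l)=K(g^k,g^l)-c\,q_kq_l$. Since $\langle g-u\rangle_{c,d}=0$, it follows that
\[
\cov(Y_1,Y_l)=K(g-u,g^l)=l\,p_l \quad (l=1,m), \qquad \Var(Y_m)=p_{2m}-\frac{d}{c}\,p_m^2-c\,q_m^2.
\]
The expansion \eqref{linearize} now gives
\[
\frac{\sqrt{\beta}}{p_m}\left(\beta^{m-1}H_{m,n}(\alpha,\beta)-p_m(r,\delta)\right)\xrightarrow{D}\frac{Y_m}{p_m}-mY_1\sim N(0,v(c,d)^2).
\]
Finally, $(\alpha+1)_{(j-1)}=\alpha^{j-1}(1+O(1/\alpha))$, so the centering in the theorem differs from $p_m(r,\delta)$ by $O(1/\beta)$, which does not affect the limit.
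\end{proof}

\section{Central Limit Theorem for the HDP with $L$ Groups}\label{secGroups}

With $L$ groups, each Poisson point carries $L$ marks. One variable $B$ serves all of the groups.

\begin{proof}[Proof of Theorem \ref{thmGroups}]
Take $\bm{V}$, $B\sim\Gam(\alpha,r)$, and gamma processes $\gamma_{k,i}$ for $1\leq k\leq L$ and $i\geq1$, all independent. For $\bm{m}\neq\bm{0}$, the sum
\[
S_{\bm{m}}(b)=\sum_i\prod_{k=1}^L\gamma_{k,i}(bV_i)^{m_k}
\]
is finite and nondecreasing in $b$. Let $\bm{e}_1,\ldots,\bm{e}_L$ be the unit vectors. By \ref{F1}, we may take $H_{\bm{m}}=S_{\bm{m}}(\beta)/\prod_kS_{\bm{e}_k}(\beta)^{m_k}$.

The points $u_i=BV_i$ with marks $(\gamma_{1,i}(u_i),\ldots,\gamma_{L,i}(u_i))$ form a Poisson process with mean measure $\beta\mu_r$, where now
\[
\mu_r(du,d\bm{g})=r\,u^{-1}e^{-ru}\,du\,\prod_{k=1}^L\frac{g_k^{u-1}e^{-g_k}}{\Gamma(u)}\,dg_k.
\]
Integrating out the marks replaces $\bm{g}^{\bm{m}}=\prod_kg_k^{m_k}$ by $\prod_k(u)_{(m_k)}$. Therefore
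\[
\langle\bm{g}^{\bm{m}}\rangle_r=p_{\bm{m}}(r), \qquad \langle u\,\bm{g}^{\bm{m}}\rangle_r=q_{\bm{m}}(r), \qquad \langle(g_k-u)\bm{g}^{\bm{m}}\rangle_r=m_k\,p_{\bm{m}}(r),
\]
and every polynomial without constant term has a finite integral that is continuous in $r$. This is the only property of $\mu_r$ used in the proof of Lemma \ref{poissonCLT}, so that lemma holds here too.

Define the variables \eqref{TXX} with $k$ replaced by $\bm{m}$, where $\bm{m}$ runs over a finite set of nonzero vectors containing $\bm{e}_1,\ldots,\bm{e}_L$. Lemma \ref{sandwich} shows that $(X_{\beta,\bm{m}})_{\bm{m}}$ converges to a centered Gaussian vector $(Y_{\bm{m}})_{\bm{m}}$. With all constants evaluated at $c$,
\[
\cov(Y_{\bm{m}},Y_{\bm{n}})=p_{\bm{m}+\bm{n}}-c\,q_{\bm{m}}q_{\bm{n}}, \qquad \cov(Y_{\bm{e}_k},Y_{\bm{n}})=p_{\bm{n}+\bm{e}_k}-q_{\bm{n}}=n_k\,p_{\bm{n}}.
\]
Expanding the ratios as in \eqref{linearize}, we get, jointly in $\bm{m}$,
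\[
\sqrt{\beta}\left(\beta^{|\bm{m}|-1}H_{\bm{m}}-p_{\bm{m}}(r)\right)\xrightarrow{D}R_{\bm{m}}:=Y_{\bm{m}}-p_{\bm{m}}\sum_{k=1}^Lm_kY_{\bm{e}_k}.
\]
The variables $Y_{\bm{e}_k}$ are orthonormal, so $R_{\bm{m}}$ is uncorrelated with each of them. Hence $\cov(R_{\bm{m}},R_{\bm{n}})=\cov(R_{\bm{m}},Y_{\bm{n}})=\kappa(\bm{m},\bm{n})$. Summing over $\bm{m}\in M_{m,L}$ gives the statement about $H_m^L(\alpha,\beta)$.
\end{proof}

\section{Final Remarks}\label{secFinal}

\subsection{} The variance in Theorem \ref{thmHDP} has a geometric meaning. In $L^2(\mu_c)$ the functions $\sqrt{c}\,u$ and $g-u$ are orthonormal, and by \eqref{moments} their inner products with $g^m$ are $\sqrt{c}\,q_m(c)$ and $mp_m(c)$. Thus
\[
p_m(c)^2\sigma_c^2=\min_{s,t\in\R}\big\langle(g^m-su-tg)^2\big\rangle_c.
\]
Each of the two subtracted terms in $\sigma_c^2$ comes from normalizing the total mass at one level. The formula also shows that $\sigma_c^2>0$ for all $m\geq2$ and $c>0$.

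\subsection{} Lemma \ref{sandwich} is applied to the vector $(S_1,S_m)$ because the ratio $S_m/S_1^m$ is not pathwise monotone in $b$. Once the vector is used, no bound on $S_k(B)-S_k(\beta)$ is required, only its sign. The difference is not negligible: it accounts for the term $c\,q_m(c)^2$ in the variance.

\end{document}
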